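\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}
\newtheorem{Question}{Question}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}

\title{A short proof of the identity crisis for\\ tightly $C^{(2)}$-compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering the case $n=2$ of a question of Bagaria and Goldberg, Zhang showed that the least tightly $C^{(2)}$-compact cardinal can fail to be $\Sigma_3$-correct. He assumed an extendible cardinal with a supercompact cardinal above it. We give a short proof from the extendible cardinal alone, using one product of Prikry forcings over a model of $V=\HOD$. The cardinal can also be kept supercompact, which answers a question of Zhang.
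\end{abstract}

\section{Introduction}

The size of the least strongly compact cardinal is not settled by $\mathsf{ZFC}$. Magidor \cite{Magidor} showed that it can be as small as the least measurable cardinal and as large as the least supercompact cardinal, a situation known as an identity crisis.

The same issue arises higher up. Let $C^{(n)}$ be the class of $\Sigma_n$-correct cardinals, that is, of those $\lambda$ with $V_\lambda\prec_{\Sigma_n}V$. For an elementary embedding $k:V\to N$, put
\[
t_k(\lambda)=\min\{|B|^N: B\in N,\ k''\lambda\subseteq B\}.
\]
Following Bagaria and Goldberg \cite{BG}, $\kappa$ is \emph{tightly $C^{(n)}$-compact} if for every $\lambda\in C^{(n)}$ there is such a $k$, with critical point $\kappa$, for which $t_k(\lambda)\in (C^{(n)})^N\cap k(\kappa)$. Every such $\kappa$ is strongly compact. Bagaria and Goldberg proved that under the Ultrapower Axiom these are exactly the $C^{(n-1)}$-extendible cardinals and their measurable limits. Those cardinals are $\Sigma_{n+1}$-correct, which suggested the following.

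\begin{Question}[Bagaria, Goldberg \cite{BG}]\label{Q}
Is every tightly $C^{(n)}$-compact cardinal $\Sigma_{n+1}$-correct?
\end{Question}

As reported in \cite{Zhang}, Usuba found a counterexample for $n=1$ using a Magidor iteration of Prikry forcings. Zhang settled the next case.

\begin{Theorem}[Zhang \cite{Zhang}]\label{T:Zhang}
Relative to an extendible cardinal with a supercompact cardinal above it, the least tightly $C^{(2)}$-compact cardinal can fail to be $\Sigma_3$-correct.
\end{Theorem}

Zhang's model is built by four forcings: the Kimchi--Magidor iteration, the $\mathsf{GCH}$ iteration, a preparation from \cite{Goldberg,GOP} that makes $\Sigma_2$-correctness indestructible, and a product of club shootings. His verification uses the gap forcing theorem and lifts a composition of two ultrapowers. We prove the following, which implies Theorem~\ref{T:Zhang}.

\begin{Theorem}\label{T:main}
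It is consistent, relative to one extendible cardinal, that the least strongly compact cardinal is the least tightly $C^{(2)}$-compact cardinal. This cardinal is then not $\Sigma_3$-correct.
\end{Theorem}

We start with an extendible $\kappa$ in a model of $V=\HOD$ and add Prikry sequences to a discrete unbounded set of measurable cardinals below $\kappa$. This leaves no strongly compact cardinal below $\kappa$. An explicitly defined ultrafilter then gives an embedding $k$ with $t_k(\lambda)=\lambda$. To make $\lambda$ correct in the target model, we choose the measurable cardinals so that any $\Sigma_2$ statement which the forcing could make true is made true early. None of Zhang's four forcings is needed, and no generic filter for the target model has to be constructed.

The forcing and the ultrafilter go back to Magidor \cite{Magidor}, and discrete products were studied by Fuchs \cite{Fuchs}. Usuba was the first to apply Prikry forcing to Question~\ref{Q}. Making $\Sigma_2$ statements true early is the idea behind Goldberg's preparation \cite{Goldberg}. Here it is done in the ground model, by a recursion in the style of Kleene and Post \cite{KP}.

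Section 2 describes the forcing and Section 3 chooses the measurable cardinals. Section 4 proves Theorem~\ref{T:main} and shows that $\kappa$ can also be kept supercompact. Section 5 comments on $n\ge 3$.

\medskip
\noindent\textbf{Notation.} An ordinal $\lambda$ is \emph{closed under} $h$ if $h''\lambda\subseteq\lambda$. We use the usual local criterion for $\Sigma_2$-correctness: $\lambda\in C^{(2)}$ if and only if $\lambda$ is a $\beth$-fixed point and, whenever $x\in V_\lambda$ and $V_\gamma\models\varphi(x)$ for some $\gamma$, this also holds for some $\gamma<\lambda$. If $\lambda\in C^{(2)}$, then $V_\lambda$ contains every set that is the unique solution of a $\Sigma_2$ formula with parameters in $V_\lambda$.

\section{Products of Prikry forcings}

In this section we set up the forcing. Its properties are standard, but we prove them because we write the conditions as partial functions.

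\begin{Definition}
A \emph{pattern} is a function $u$ on an ordinal $\lh(u)$ such that each $u(\xi)$ is either $\emptyset$ or a normal measure on $\xi$, and whose \emph{support} $A_u=\{\xi:u(\xi)\neq\emptyset\}$ is discrete:
\[
\xi^-:=\sup(A_u\cap\xi)<\xi\qquad\text{for all }\xi\in A_u.
\]
A set $D\subseteq\sup A_u$ is \emph{null} if $D\cap\xi\notin u(\xi)$ for all $\xi\in A_u$. The poset $\PP_u$ consists of the functions $p:D\to 2$ with $D$ null and with finite \emph{stem} $p^{-1}\{1\}$, ordered by reverse inclusion. A condition is \emph{pure} if its stem is empty.
\end{Definition}

Conditions with the same stem are compatible. For $\xi\in A_u$, bounded subsets of $[\xi^-,\xi)$ are null, so the generic function takes the value $1$ on a cofinal subset of $[\xi^-,\xi)$ of order type $\omega$.

Fix $\beta\le\lh(u)$. Let $\QQ$ be the set of conditions whose domain is disjoint from $\sup(A_u\cap\beta)$. The map $(p,q)\mapsto p\cup q$ identifies $\PP_{u\res\beta}\times\QQ$ with $\PP_u$. Let $\beta^*=\min(A_u\setminus\beta)$; if this set is empty, then $\QQ$ is trivial and we put $\beta^*=\infty$. By discreteness $\PP_{u\res\beta}\in V_{\beta^*}$. By the completeness of the measures,
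\begin{equation}\label{E:closed}
\text{a union of fewer than $\beta^*$ conditions of $\QQ$ with the same stem is a condition.}
\end{equation}

\begin{Lemma}[Prikry property; cf.\ \cite{Magidor,Fuchs}]\label{L:Prikry}
For every stem $s$ of $\QQ$ and every sentence $\varphi$ of the forcing language of $\QQ$, some condition with stem $s$ decides $\varphi$.
\end{Lemma}

\begin{proof}
Call a stem \emph{bad} if no condition with that stem decides $\varphi$. We first show that if $a$ is bad and $\xi\in A_u\setminus\beta$, then $a\cup\{\nu\}$ is bad for $u(\xi)$-almost all $\nu$.

Otherwise there are a set $Y\subseteq[\xi^-,\xi)\setminus a$ in $u(\xi)$ and conditions $q_\nu$ with stem $a\cup\{\nu\}$, for $\nu\in Y$, which all decide $\varphi$ in the same way. As $2^{|\xi^-|}<\xi$, we may assume that they have the same restriction to $\xi^-$. The set
\[
D=a\cup\big([\xi^-,\xi)\setminus Y\big)\cup\bigcup_{\nu\in Y}\big(\dom(q_\nu)\setminus[\xi^-,\nu]\big)
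\]
is null: below $\xi$ by this assumption, at $\xi$ by normality, and above $\xi$ by completeness. Let $q$ have domain $D$ and stem $a$. Densely many $r\le q$ have a stem point in $[\xi^-,\xi)\setminus a$. If $\nu$ is the least one, then $\nu\in Y$ and $r$ is compatible with $q_\nu$. So $q$ decides $\varphi$, although $a$ is bad.

Now suppose that $s$ is bad. Let $D'$ be the set of $\nu$ such that, for some finite $b\subseteq\nu$, the stem $s\cup b$ is bad but the stem $s\cup b\cup\{\nu\}$ is not. By the above and normality, $D'$ is null. By induction on the size of the stem, every extension of the condition with domain $s\cup D'$ and stem $s$ has a bad stem. This is absurd, since some extension decides $\varphi$.
\end{proof}

\begin{Lemma}\label{L:factor}
Let $G$ be $\PP_u$-generic and let $G_\beta=G\cap\PP_{u\res\beta}$.
\begin{enumerate}
\item $V[G]_\gamma=V[G_\beta]_\gamma$ for all ordinals $\gamma\le\beta^*$.
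\item If $\tau$ is a $\PP_{u\res\beta}$-name and $V[G]\models\psi(\tau^G)$, then some $p\in G_\beta$ forces $\psi(\tau)$ in $\PP_u$.
\item Let $\delta<\beta^*$ and let $\dot\alpha$ be a $\PP_u$-name for an element of $\delta$. In $V$ there are a pure $q\in\QQ$ and a function $g$ from a dense subset of $\PP_{u\res\beta}$ to $\delta$ such that $p\cup q\Vdash\dot\alpha=g(p)$ for all $p\in\dom(g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma~\ref{L:Prikry} and \eqref{E:closed}, $\QQ$ adds nothing to $V_{\beta^*}$. View $V[G]$ as an extension by $\QQ$ followed by the small forcing $\PP_{u\res\beta}$. Each element of $V[G]_{\beta^*}$ has a $\PP_{u\res\beta}$-name of rank below $\beta^*$, and this name lies in $V$.

(2) Flipping the values on a finite set $a$ is an automorphism of the dense set $\{q\in\QQ:a\subseteq\dom(q)\}$, and such flips turn any stem into any other. So $\QQ$ is weakly homogeneous.

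(3) For each $p\in\PP_{u\res\beta}$ and $\nu<\delta$, choose a pure condition of $\QQ$ deciding the sentence
\[
\varphi_{p,\nu}:\quad\text{``}p\cup r\Vdash\dot\alpha=\nu\text{ for some $r$ in the $\QQ$-generic filter''}.
\]
By \eqref{E:closed}, their union $q$ is a pure condition. Put $g(p)=\nu$ if $q\Vdash\varphi_{p,\nu}$; in that case $p\cup q\Vdash\dot\alpha=\nu$. Given $p_0$, some $p\cup r\le p_0\cup q$ forces a value $\nu$ for $\dot\alpha$. Then $r$ forces $\varphi_{p,\nu}$, and hence so does $q$. Thus $\dom(g)$ is dense.
\end{proof}

\section{A product that preserves $\Sigma_2$-correctness}

In this section we choose the pattern. We need a definable way of choosing measures, which the following known result supplies. The coding is McAloon's \cite{McAloon}, in the generic form of Brooke-Taylor \cite{BT}; see Bagaria and Poveda \cite{BP} for $C^{(n)}$-extendible cardinals.

\begin{Theorem}\label{T:HOD}
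If $\kappa$ is extendible, then there is a class forcing extension in which $\kappa$ is extendible and $V=\HOD$.
\end{Theorem}

We recall the standard argument. Let $K$ be generic for the Easton support iteration $\mathbb H$ which, at each inaccessible $\alpha$, generically chooses between $\mathrm{Add}(\alpha^+,1)$ and $\mathrm{Add}(\alpha,\alpha^{++})$. By density, every set of ordinals in $V[K]$ is coded by the pattern of $\mathsf{GCH}$ on a block of inaccessible cardinals. Let $\theta>\kappa$ be inaccessible, let $p\in\mathbb H_\theta$, and let $j:V_{\theta+1}\to V_{\theta'+1}$ have critical point $\kappa$ with $j(\kappa)>\theta$. The iteration is $j(\kappa)$-directed closed from stage $j(\kappa)$ on. So $p$ can be extended, by a master condition on $[j(\kappa),\theta')$, to force $j''K_\theta\subseteq K_{\theta'}$. Then $j$ lifts to an embedding $V[K]_\theta\to V[K]_{\theta'}$. By density this happens for arbitrarily large $\theta$.

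\begin{Lemma}\label{L:key}
Assume that $V=\HOD$ and $\kappa$ is extendible. There are a pattern $u$ of length $\kappa$ with unbounded support and a nondecreasing function $h:\kappa\to\kappa$ such that:
\begin{enumerate}
\item every $\lambda\in C^{(2)}\cap\kappa$ is closed under $h$;
\item $\PP_u$ forces that every limit ordinal $\lambda\le\kappa$ closed under $h$ is $\Sigma_2$-correct.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use only that $\kappa\in C^{(2)}$ and that there is a proper class of measurable cardinals. Since $V=\HOD$, there is a $\Delta_2$-definable surjection $\eta\mapsto x_\eta$ from the ordinals onto $V$: read $\eta$ as a code for a definition, from ordinals, in some $V_\theta$.

Say that a pattern $v$ \emph{meets} a triple $(p,\tau,\varphi)$ if $p\in\PP_v$, $\tau$ is a $\PP_v$-name, and
\[
p\Vdash_{\PP_v}\text{``}V[\dot G]_\gamma\models\varphi(\tau)\text{''}\quad\text{for some }\gamma<\lh(v).
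\]
By Lemma~\ref{L:factor}(1), every pattern extending $v$ then meets the triple too. The relation ``$v$ meets $x$'' is $\Delta_2$, since it can be checked in any $V_\theta$ with $\theta\in C^{(1)}$ that contains $v$ and $x$.

Define a chain of patterns $u_\eta$, starting with $u_0=\emptyset$ and taking unions at limits. Put $\eta$ into the class $Z$ if some pattern extending $u_\eta$ meets $x_\eta$. Let $u_{\eta+1}$ be the first pattern in our enumeration which extends $u_\eta$, has strictly larger support, and meets $x_\eta$ if $\eta\in Z$. There is one, since a measure can always be added on top of a pattern. Finally, let
\[
h(\alpha)=\lh(u_\eta),\quad\text{where $\eta$ is least such that }V_\alpha\subseteq\{x_\zeta:\zeta<\eta\}.
\]
Then $h$ is nondecreasing, and $h(\alpha)\ge\eta\ge|V_\alpha|$.

(1) Let $\lambda\in C^{(2)}$. For $\eta<\lambda$, the pattern $u_\eta$ is $\Sigma_2$-definable from $\eta$ and $Z\cap\eta$: once $Z\cap\eta$ is given, each step of the recursion just takes the first set with a $\Delta_2$ property. Both parameters lie in $V_\lambda$, so $u_\eta\in V_\lambda$. The ordinal $\eta$ in the definition of $h(\alpha)$ is $\Sigma_2$-definable from $\alpha$, so it is below $\lambda$ when $\alpha$ is. Hence $\lambda$ is closed under $h$. Taking $\lambda=\kappa$, we see that $u=u_\kappa$ has length $\kappa$ and unbounded support, and that $h$ restricts to a function $\kappa\to\kappa$.

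(2) Let $G$ be $\PP_u$-generic, and let $\lambda\le\kappa$ be a limit ordinal closed under $h$. Then $\lambda$ is a $\beth$-fixed point in $V$. For $\alpha<\lambda$ we have $V[G]_\alpha=V[G_\alpha]_\alpha$ and $\PP_{u\res\alpha}\in V_\lambda$. So $\lambda$ is still a $\beth$-fixed point in $V[G]$, and each $x\in V[G]_\lambda$ has a $\PP_{u\res\alpha}$-name $\tau\in V_\lambda$ for some $\alpha<\lambda$.

Suppose that $V[G]_\gamma\models\varphi(x)$. By Lemma~\ref{L:factor}(2), some $p\in G_\alpha$ forces this. Pad $u$ with the value $\emptyset$ to get a pattern $v$ of length greater than $\gamma$. As $\PP_v=\PP_u$, the pattern $v$ meets $(p,\tau,\varphi)$. This triple lies in $V_\lambda$, and $\lambda$ is closed under $h$, so the triple is $x_\zeta$ for some $\zeta$ with $\lh(u_{\zeta+1})<\lambda$. Now $v$ witnesses that $\zeta\in Z$, so $u_{\zeta+1}$ meets the triple. Since $p\in G$, Lemma~\ref{L:factor}(1) gives $V[G]_{\gamma'}\models\varphi(x)$ for some $\gamma'<\lh(u_{\zeta+1})<\lambda$.
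\end{proof}

\section{Proof for $n=2$}

We need one more published fact, the local form of the definability of the ground model.

\begin{Theorem}[Laver \cite{Laver}, Woodin; see {\cite[Section 2]{BHTU}}]\label{T:ground}
Let $G$ be generic for a poset $\PP$, and let $\delta=|\PP|^+$. In $V[G]$, the map $\gamma\mapsto V_\gamma$ is $\Sigma_2$-definable from the parameter $({}^{<\delta}2)^V$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:HOD}, assume that $V=\HOD$ and $\kappa$ is extendible. Take $u$ and $h$ from Lemma~\ref{L:key}, and let $G$ be generic for $\PP=\PP_u$.

\begin{Claim}\label{C:least}
In $V[G]$, no cardinal below $\kappa$ is strongly compact or tightly $C^{(2)}$-compact.
\end{Claim}

\begin{claimproof}
Let $\xi\in A_u$, and let $E=\{\alpha<\xi^+:\operatorname{cf}(\alpha)=\xi\}$ as computed in $V$. Every limit ordinal below $\xi^+$ has a club subset disjoint from $E$. The poset $\PP_{u\res(\xi+1)}$ has only $\xi$ stems, so it is $\xi^+$-c.c. By Lemma~\ref{L:factor}(1), $\xi^+$ is regular and $E$ is stationary in $V[G]$. There the elements of $E$ have cofinality $\omega$.

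We finish with Solovay's reflection argument (see \cite{SRK}). If some cardinal below $\xi$ had either property, there would be $k:V[G]\to N$ with $t_k(\xi^+)<k(\xi^+)$. Then $\gamma=\sup k''\xi^+$ is below $k(\xi^+)$, so $N$ contains a club $c\subseteq\gamma$ disjoint from $k(E)$. But $\{\alpha<\xi^+:k(\alpha)\in c\}$ is unbounded and closed under countable suprema, so it meets $E$. This is a contradiction, and $A_u$ is unbounded in $\kappa$.
\end{claimproof}

Now fix $\lambda>\kappa$ that is $\Sigma_2$-correct in $V[G]$. We find $k:V[G]\to N$ with critical point $\kappa$ such that $t_k(\lambda)=\lambda\in(C^{(2)})^N\cap k(\kappa)$.

Since $|\PP|\le 2^\kappa$, the parameter in Theorem~\ref{T:ground} lies in $V[G]_\lambda$. So any statement ``$\exists\gamma\ V_\gamma\models\varphi(x)$'' about the ground model, with $x\in V_\lambda$, is $\Sigma_2$ in $V[G]$ with parameters in $V[G]_\lambda$. Hence $\lambda$ is $\Sigma_2$-correct in $V$ as well.

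In $V$, take an inaccessible $\theta>\lambda$ and an elementary $j:V_\theta\to V_{\theta'}$ with critical point $\kappa$ and $j(\kappa)>\lambda$. By Lemma~\ref{L:key}(1), every $\alpha<\kappa$ with $V_\alpha\prec_{\Sigma_2}V_\kappa$ is closed under $h$. As $j(\kappa)$ is inaccessible, $V_\lambda\prec_{\Sigma_2}V_{j(\kappa)}$. By elementarity,
\begin{equation}\label{E:jh}
\lambda\text{ is closed under }j(h).
\end{equation}

The pattern $j(u)$ extends $u$, so $j(\PP)=\PP_{j(u)}$ factors at $\kappa$ as $\PP\times\QQ$. Let
\[
F=\{p\cup q: p\in G\text{ and }q\in\QQ\text{ is pure}\}.
\]
This set is directed. It contains $j''G$, because $j(p)\res\kappa=p$ and $j(p)$ has the same stem as $p$. Let $I=\mathcal P_\kappa(\lambda)^V$. For $X\subseteq I$ in $V[G]$, with a name $\dot X\in V_\theta$, define
\[
X\in U\iff\text{some }r\in F\text{ forces }j''\lambda\in j(\dot X).
\]
Since $F$ is directed and contains $j''G$, this does not depend on the name, and $U$ is a proper filter in $V[G]$. A set $X\in V$ is in $U$ exactly when $j''\lambda\in j(X)$, so $U$ is fine.

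\begin{Claim}\label{C:uf}
$U$ is a $\kappa$-complete ultrafilter in $V[G]$.
\end{Claim}

\begin{claimproof}
Let $\delta<\kappa$, and let $\dot f$ be a name for a function from $I$ to $\delta$. Apply Lemma~\ref{L:factor}(3) to the pattern $j(u)$ and the name $j(\dot f)(j''\lambda)$, with $\beta=\kappa$. Pick $p\in G\cap\dom(g)$. Then $p\cup q\in F$ forces $j(\dot f)(j''\lambda)=g(p)$, so $\dot f^G$ is constant on a set in $U$.
\end{claimproof}

Let $k:V[G]\to N$ be the ultrapower by $U$. For $\delta\le\lambda$, put
\[
e(\delta)=[\sigma\mapsto\ot(\sigma\cap\delta)]_U.
\]
By fineness $e$ is strictly increasing, so $\delta\le e(\delta)<k(\kappa)$. In particular $k(\kappa)>\lambda$, and the critical point of $k$ is $\kappa$.

\begin{Claim}\label{C:count}
$e(\delta)<\lambda$ for all $\delta<\lambda$.
\end{Claim}

\begin{claimproof}
We may assume that $\delta\ge\kappa$. Represent each ordinal below $e(\delta)$ by a function $f$, with a name $\dot f$ that is forced to satisfy $\dot f(\sigma)<\ot(\sigma\cap\delta)$ whenever $\sigma\cap\delta\neq\emptyset$. Then $j(\dot f)(j''\lambda)$ names an ordinal below $\ot(j''\lambda\cap j(\delta))=\delta$. Apply Lemma~\ref{L:factor}(3) to $j(u)$ and this name, with $\beta=\delta+1$, to get $q_f$ and $g_f$.

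If $g_f=g_{f'}$, then $q_f\cup q_{f'}$ forces $j(\dot f)(j''\lambda)=j(\dot f')(j''\lambda)$. This condition is in $F$, so $[f]_U=[f']_U$. Thus, in $V[G]$, the ordinal $e(\delta)$ injects into $\mathcal P(\PP_{j(u)\res(\delta+1)}\times\delta)^V$. This set has rank below $\lambda$, which is a $\beth$-fixed point in $V[G]$. So $e(\delta)<\lambda$.
\end{claimproof}

Let $S=[\mathrm{id}]_U$. For $\delta<\lambda$, the ordinal $k(\delta)$ is the $e(\delta)$-th element of $S$. By Claim~\ref{C:count}, the first $\lambda$ elements of $S$ cover $k''\lambda$, and they form a set in $N$. No cover can be smaller than $\lambda$, so $t_k(\lambda)=\lambda$.

Next, let $\delta<\lambda$ and $\delta'=j(h)(\delta)$. By \eqref{E:jh}, $\delta'<\lambda$. The ground model set
\[
\{\sigma\in I:h(\ot(\sigma\cap\delta))=\ot(\sigma\cap\delta')\}
\]
is in $U$, since its image under $j$ contains $j''\lambda$. As $h$ is nondecreasing,
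\[
k(h)(\delta)\le k(h)(e(\delta))=e(\delta')<\lambda .
\]
So $\lambda$ is closed under $k(h)$. By Lemma~\ref{L:key}(2) and the elementarity of $k$, we get $\lambda\in(C^{(2)})^N$, as required.

The same $k$ works for every $\mu\le\kappa$ that is $\Sigma_2$-correct in $V[G]$. Indeed $t_k(\mu)=\mu$, and $\mu\in(C^{(2)})^N$ because either $k(\mu)=\mu$, or $\mu=\kappa$ is closed under $k(h)$.

Hence $\kappa$ is tightly $C^{(2)}$-compact in $V[G]$, and so it is strongly compact. By Claim~\ref{C:least} it is the least cardinal with either property. Strong compactness is a $\Pi_2$ property, so ``there is a strongly compact cardinal'' is a true $\Sigma_3$ sentence with no witness below $\kappa$. Therefore $\kappa$ is not $\Sigma_3$-correct in $V[G]$.
\end{proof}

A small change to the pattern answers Question 2 of \cite{Zhang}.

\begin{Theorem}
It is consistent, relative to an extendible cardinal, that one cardinal is the least strongly compact, the least supercompact and the least tightly $C^{(2)}$-compact cardinal.
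\end{Theorem}

\begin{proof}
We leave gaps in the support, using an idea of Menas \cite{Menas}. Let $m(\eta)$ be the least $\mu\ge\eta$ such that $\eta$ is not $\mu$-supercompact, and let $m(\eta)=0$ if $\eta$ is supercompact. At step $\eta$ of the recursion in Lemma~\ref{L:key}, first pad $u_\eta$ with the value $\emptyset$ until its length is at least $m(\eta)$, and then proceed as before. Now $u_\eta$ is $\Sigma_2$-definable from $\eta$, $Z\cap\eta$ and the set of supercompact cardinals below $\eta$. So the proofs of Lemma~\ref{L:key} and Theorem~\ref{T:main} still apply. In addition, $A_u\cap[\alpha,m(\alpha))=\emptyset$ for every $\alpha$ in the club $\{\alpha<\kappa:\lh(u_\alpha)=\alpha\}$.

Given a cardinal $\mu\ge\kappa$, let $\nu=2^{\mu^{<\kappa}}$. Let $j:V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\nu)$, chosen so that $j(\kappa)$ is least. In $M$, the cardinal $\kappa$ is $\mu$-supercompact but not $\nu$-supercompact. Hence $m^M(\kappa)>\mu$, and $A_{j(u)}\cap[\kappa,\mu]=\emptyset$.

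Define $U$ on $\mathcal P_\kappa(\mu)^V$ from $j''\mu$ as before, using the forcing relation of $M$. It is a fine $\kappa$-complete ultrafilter. If $\dot f$ names a function with $\dot f(\sigma)\in\sigma$ for all nonempty $\sigma$, then $j(\dot f)(j''\mu)$ names $j(\alpha)$ for some $\alpha<\mu$. Lemma~\ref{L:factor}(3) applies in $M$ with $\beta=\kappa$ and $\delta=\mu$, so some member of $F$ decides $\alpha$. Thus $U$ is normal, and $\kappa$ is supercompact in $V[G]$.
\end{proof}

\section{What about $n\ge 3$?}

Our forcing does not reach the remaining cases of Question~\ref{Q}. If $\kappa$ is tightly $C^{(3)}$-compact, then by elementarity $C^{(3)}$ is unbounded in $\kappa$. So $\kappa$ is $\Sigma_3$-correct and strongly compact, and therefore a limit of strongly compact cardinals. By the proof of Claim~\ref{C:least}, this is impossible after forcing with a pattern whose support is unbounded in $\kappa$. As far as we know, the question is open for $n\ge 3$.

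\end{document}
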